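\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Gg}{\mathbb G}
\newcommand{\Cc}{\mathbb C}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1.}\ }

\title{Chains of sections and descent in algebraic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
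We give a short proof of the dynamical Northcott theorem of Chatzidakis and
Hrushovski: a primitive algebraic dynamics over a function field, with a Zariski
dense orbit of bounded height, descends to the field of constants. The model theory
of difference fields is replaced by an estimate for orders of vanishing along chains
of sections. The proof works in every characteristic and over every field of
constants, and it covers birational maps. It also gives the uniform version of the
theorem, from which, as an example shows, maps of finite order must be excluded.
\end{abstract}

\section{Introduction}

An algebraic dynamics over a field $L$ is a variety $V$ over $L$ together with a
dominant rational map $\phi:V\dashrightarrow V$. When $L$ is a number field, an orbit
of bounded height in $V(L)$ is finite. When $L$ is a function field over $K$ this
fails for dynamics defined over $K$, and one would like to know that there are
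essentially no other exceptions.

Results of this kind are due to Lang and N\'eron \cite{LN} for Abelian varieties, to
Benedetto \cite{Be} for polynomials, and to Baker \cite{Ba} for rational functions of
one variable. Chatzidakis and Hrushovski \cite{CH1,CH2}, prompted by a question of
Szpiro and Tucker, found a statement valid in any dimension. Our purpose is to prove
their theorem by a direct geometric argument.

Throughout, $L=K(t_1,\ldots,t_r)$ is a finitely generated regular extension of a
field $K$. Varieties are reduced and irreducible.

\begin{para}{\bf Quotients and descent.}
Let $F=L(V)$, and let $\sigma$ be the endomorphism $f\mapsto f\circ\phi$ of $F$. Thus
$\deg\phi=[F:\sigma F]$. Quotients of $(V,\phi)$ correspond to $\sigma$-stable fields
between $L$ and $F$. The dynamics is {\em primitive} if every such field has
transcendence degree $0$ or $\dim V$ over $L$.

The dynamics {\em constructibly descends to $K$} if it is isomorphic to $(W,\psi)_L$
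for some dynamics $(W,\psi)$ over $K$, where isomorphisms may involve inverses of
purely inseparable rational maps. We will always obtain descent from a single purely
inseparable equivariant map $V\dashrightarrow W_L$. In characteristic $0$ such a map
is birational.
\end{para}

\begin{para}{\bf Limited sets.}
For a field $E\supseteq K$, let $LE$ be the fraction field of the domain
$L\otimes_KE$, and let $E[t]_N\subseteq LE$ be the $E$-span of the monomials of
degree $\le N$ in the $t_i$. An element of $LE$ has {\em degree $\le N$} if it is a
quotient of two elements of $E[t]_N$. This amounts to the solvability of a linear
system over $E$, so it is unaffected by enlarging $E$.

A set $Y\subseteq V(L)$ is {\em limited} if, in each chart of a finite affine cover
of $V$, the coordinates of its points have bounded degree. This is the notion of
\cite[\S3]{CH1}; for projective $V$ it means bounded height. We use only one
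consequence: the values on $Y$ of any given $f\in F$ have bounded degree.
\end{para}

\begin{thm}\label{main}
Let $(V,\phi)$ be a primitive algebraic dynamics over $L$ that does not constructibly
descend to $K$, and let $Y\subseteq V(L)$ be limited.
\begin{enumerate}
\item[\rm(1)] $Y$ contains no Zariski dense orbit.
\item[\rm(2)] If $\phi$ has infinite order, there are an integer $n$ and a proper
closed subset $Z$ of $V$, defined over $L$, such that no $a\in V(L)\setminus Z$ has
$a,\phi(a),\ldots,\phi^n(a)\in Y$.
\end{enumerate}
\end{thm}

This is Theorem 1.11 of \cite{CH1}. There (2) is stated with no condition on the
order of $\phi$, but the condition is needed.

\begin{example}\label{ex}
Let $K=\Cc$, $L=\Cc(t)$, $V=\Pp^1$ and $\phi(x)=t/x$. This dynamics is primitive. It
does not descend, because every automorphism of $\Pp^1_\Cc$ has a rational fixed
point, while $\phi$ has none over $L$. Yet $\Cc^*\cup t\,\Cc^*$ is an infinite,
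limited, $\phi$-invariant set.
\end{example}

Remark \ref{finite} explains what remains true for maps of finite order. We do not
discuss the companion statements of \cite{CH1} on fixed-field-free dynamics and on
correspondences.

\begin{para}{\bf Earlier proofs.}
For $\deg\phi>1$ the theorem is proved in \cite{CH1,CH2}; see \cite{CL} for an
exposition. That proof draws on the structure theory of types of finite rank in
difference fields \cite{CHP}, and on a theory of quantifier-free internality
developed for the purpose. Further descent results are derived from the canonical
base property in \cite{Ch}. The remaining case, of fixed-field-internal dynamics, was
deferred to a third paper, which to our knowledge has not appeared. The introduction
of \cite{CH2} outlines it for algebraically closed $K$: one reduces to translations
on commutative algebraic groups by means of definable Galois theory. Gauthier and
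Vigny \cite{GV} treat polarized endomorphisms in characteristic $0$, primitive or
not, using pluripotential theory.
\end{para}

\begin{para}{\bf The method.}
View $V$ as the generic fiber of a family $X\to B$ over $K$. Long orbits in $Y$ give
a covering family of sections whose iterated images have bounded degree. Consider the
rational functions on $X$ that are constant along all these sections. If there is a
nonconstant one, primitivity gives descent at once (\S2). If not, two generic points
of $X$ are joined by a chain of sections. We show that functions of bounded degree on
the sections then have bounded degree on $X$, so that the iterates of $\phi$ have
bounded degree (\S3). When $\deg\phi>1$ this is absurd, and the proof ends there,
having used only Galois theory, generic flatness and B\'ezout's theorem. When
$\deg\phi=1$ it puts $\phi$ in an algebraic group, and we finish in \S4.

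Several ideas are borrowed. Domination by a variety over $K$, the Galois argument of
Lemma \ref{descent}, and the reduction of the last case to translations come from
\cite{CH1,CH2}. Lemma \ref{chain} is a generic form of Campana's quotient by chains
\cite{Ca1}, proved by the usual argument with fields of definition. Bounding orders
of vanishing along chains of curves, and comparing the bound with a count of
dimensions, is Nadel's method for bounding the degree of Fano manifolds \cite{Na};
see also \cite{Ca2,HK}. The count itself goes back to Siegel. Our contribution is a
version of this method for rational functions in any characteristic (Proposition
\ref{key}), and its application to limited orbits.
\end{para}

\section{Limited orbits}

For $Y\subseteq V(L)$, let $Y_n$ be the set of $a\in Y$ such that
$\phi(a),\ldots,\phi^n(a)$ are defined and lie in $Y$. The conclusion of Theorem
\ref{main}(2) says that some $Y_n$ is not Zariski dense.

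\begin{lem}\label{generic}
Assume $Y$ is limited and every $Y_n$ is Zariski dense. Then there are a finitely
generated regular extension $E$ of $K$ and an $L$-embedding $\iota:F\to LE$ such
that, for each $f\in F$, the elements $\iota\sigma^nf$ $(n\ge0)$ have bounded degree.
In particular $F$ is regular over $L$ and over $K$.
\end{lem}

\begin{proof}
By compactness, for a suitable ultrapower $L^*$ of $L$ there is a point $a\in V(L^*)$
that lies in every $Y_n^*$ and in no proper closed subset defined over $L$.
Evaluation at $a$ is an $L$-embedding $\iota:F\to L^*$. The ultrapower
$K^*\subseteq L^*$ is regular over $K$, and is linearly disjoint from $L$ over $K$.

Given $f\in F$, let $N$ bound the degrees of its values on $Y$. As $\phi^n(a)\in Y^*$,
the element $\iota\sigma^nf=f(\phi^n(a))$ is a quotient of two elements of $K^*[t]_N$,
for every $n$. In particular $\iota F\subseteq LK^*$. Since $F$ is finitely
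generated, $\iota F\subseteq LE$ for some finitely generated $E\subseteq K^*$.
\end{proof}

From now on we assume that $F$ is regular over $L$, hence over $K$.

\begin{defn}
For any field $E\supseteq K$ and any $L$-embedding $\iota:F\to LE$, let
$$F_\iota=\{f\in F:\ \iota\sigma^nf\in E\text{ for all }n\ge0\}.$$
\end{defn}

This is a $\sigma$-stable subfield of $F$. It is relatively algebraically closed in
$F$, since $E$ is so in $LE$.

\begin{lem}\label{descent}
If $(V,\phi)$ is primitive and $F_\iota\ne K$, then $(V,\phi)$ constructibly descends
to $K$.
\end{lem}

\begin{proof}
Identify $F$ with $\iota F$. Then $F_\iota\subseteq E$, so $F_\iota$ is linearly
disjoint from $L$ over $K$. It is transcendental over $K$, since $F/K$ is regular.
Hence the $\sigma$-stable field $LF_\iota$ is transcendental over $L$, and by
primitivity $F/LF_\iota$ is finite.

Let $F'$ be the separable closure of $LF_\iota$ in $F$, and $E'$ the separable
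closure of $F_\iota$ in $E$. The extension $E/E'$ is primary, hence so is $LE/LE'$,
and therefore $F'\subseteq LE'$. Since $LF_\iota/F_\iota$ is regular, Galois theory
shows that each field between $LF_\iota$ and $LE'$ has the form $LE''$ with
$F_\iota\subseteq E''\subseteq E'$. If $F'=LE''$, then $E''$ is contained in $F$ and
algebraic over $F_\iota$, so $E''=F_\iota$. Thus $F/LF_\iota$ is purely inseparable.

Let $W$ be a variety over $K$ with function field $F_\iota$, and let $\psi$ be the
map induced by $\sigma|F_\iota$. The inclusion $LF_\iota\subseteq F$ is a purely
inseparable equivariant map $V\dashrightarrow W_L$.
\end{proof}

\section{Chains of sections}

The next proposition is the heart of the proof. It involves no dynamics. Let $F$ and
$E$ be finitely generated regular extensions of $K$, let $d=\td(F/K)$, and let
$\iota_j:F\to LE$ $(j\in J)$ be $K$-embeddings.

\begin{prop}\label{key}
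Assume $\bigcap_j\iota_j^{-1}(E)=K$. Let $z_1,\ldots,z_d\in F$, and let $S\subseteq F$
be such that for each $j$ the set $\iota_jS$ has bounded degree. Then there is $m$
such that every $f\in S$ satisfies $P(z_1,\ldots,z_d,f)=0$ for some nonzero
polynomial $P$ over $K$ of degree $\le m$.
\end{prop}

Choose affine varieties $X,U$ over $K$ with function fields $F,E$, and let
$B\subseteq\Aa^r$ be the locus of $(t_1,\ldots,t_r)$. All three are geometrically
integral. Each $\iota_j$ is a dominant rational map
$$g_j:U\times B\dashrightarrow X.$$

We take points in an algebraically closed field $\Omega$ of infinite transcendence
degree over $K$. {\em Generic} means generic over $K$, unless another field is named.
Generic points are smooth, and a nonzero rational function defined over $K$ is a unit
at each of them. The generic points of $X$ are exactly the images under $g_j$ of the
generic points of $U\times B$.

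Call $x,y\in X(\Omega)$ {\em linked} if
$$x=g_j(u,b),\qquad y=g_j(u,b')$$
for some $j$ and some generic points $(u,b),(u,b')$ of $U\times B$. Let $\sim$ be the
equivalence relation on generic points of $X$ generated by links. It is invariant
under $\Aut(\Omega/K)$.

\begin{lem}\label{chain}
If $\bigcap_j\iota_j^{-1}(E)=K$, there are $x\sim y$ with $y$ generic over $K(x)$.
\end{lem}

\begin{proof}
Choose $x\sim y$ with $\delta=\td(y/K(x))$ as large as possible. Let $Z$ be the locus
of $y$ over $K(x)$, viewed as a reduced closed subset of $X_\Omega$. We must show
that $Z=X_\Omega$.

Fix $j$, and write $x=g_j(u,b)$ with $(u,b)$ generic. We claim that each irreducible
component $Z'$ of $Z$ is defined over $K(u)\alg$. Let $y'$ be generic in $Z'$ over
$K(u,b)\alg$. It is conjugate to $y$ over $K(x)$, so $y'\sim x$. Let $b'$ be generic
in $B$ over $K(u,y')$, and put $x'=g_j(u,b')$. Then $x'\sim x\sim y'$, so by
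maximality
$$\td(y'/K(u))=\td(y'/K(u,b'))\le\td(y'/K(x'))\le\delta=\dim Z'.$$
Hence the locus of $y'$ over $K(u)\alg$, which is irreducible and contains $Z'$,
equals $Z'$. This proves the claim.

Let $c$ belong to the smallest field of definition of $Z$ containing $K$. Then $c$ is
purely inseparable over $K(x)$, so some positive power of $c$ equals $f(x)$, with
$f\in F$. For each $j$, with $(u,b)$ as above, the claim shows that
$f(x)=(\iota_jf)(u,b)$ is algebraic over $K(u)$. So $\iota_jf$ is algebraic over $E$,
and therefore lies in $E$. By hypothesis $f\in K$. Thus $Z$ is defined over $K\alg$.
As it contains the generic point $y$, it is all of $X_\Omega$.
\end{proof}

For a function $\rho$ regular at a point $x$ of a variety over $\Omega$, let
$\ord_x\rho$ be the supremum of the $n$ with $\rho\in\fm_x^n$.

\begin{lem}\label{orders}
{\rm(a)} Let $g:T\dashrightarrow X$ be a dominant map of geometrically integral
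varieties over $K$. There is an integer $e$ such that for every generic point $v$ of
$T$ and every nonzero $\rho\in\Oo_{X_\Omega,g(v)}$,
$$\ord_{g(v)}\rho\ \le\ \ord_v(\rho\circ g)\ \le\ e\,(\ord_{g(v)}\rho+1).$$

\noindent{\rm(b)} Let $u$ be a smooth point of $U$, let $b,b'$ be smooth points of
$B$, and let $Q$ be a nonzero element of $\Oo_{U_\Omega,u}\otimes_KK[t]_N$. Then
$$\ord_{(u,b)}Q\ \le\ \ord_{(u,b')}Q+N\deg B.$$
\end{lem}

\begin{proof}
(a) The first inequality is clear. For the second, use a transcendence basis of
$K(T)$ over $K(X)$ to factor $g$ through a generically finite map
$T\dashrightarrow X\times\Aa^s$. Pulling back from $X$ to $X\times\Aa^s$ does not
change orders, so we may assume $g$ is generically finite, of degree $e$ say. It is
then finite and flat over a dense open set defined over $K$.

Let $(A,\fm)\subseteq(A',\fm')$ be the local rings over $\Omega$ at $g(v)$ and $v$.
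Then $A'/\fm A'$ has length $\le e$, so $\fm'^{\,e}\subseteq\fm A'$. By faithful
flatness, $\fm'^{\,en}\cap A\subseteq\fm^nA'\cap A=\fm^n$. Take
$n=\ord_{g(v)}\rho+1$.

(b) Expand $Q=\sum_\alpha Q_\alpha w^\alpha$ in local parameters $w$ at $u$. The
coefficients $Q_\alpha$ lie in $\Omega[t]_N$, and
$$\ord_{(u,b)}Q=\min_{Q_\alpha\ne0}\,\bigl(|\alpha|+\ord_bQ_\alpha\bigr).$$
The same formula holds at $b'$. For $Q_\alpha\neq0$, both $\ord_bQ_\alpha$ and
$\ord_{b'}Q_\alpha$ lie between $0$ and $N\deg B$, by B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $f\in S$, let $P$ be a polynomial over $\Omega$ of degree $\le m$, where $m\ge1$,
and put $\rho=P(z_1,\ldots,z_d,f)\in\Omega\otimes_KF$. This function is regular at
every generic point of $X$.

\claim{1} If $x\sim y$, there is an integer $C$, independent of $f$, $m$ and $P$,
such that whenever $\rho\ne0$,
$$m+\ord_x\rho\ \le\ C\,(m+\ord_y\rho).$$

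It suffices to treat one link, $x=g_j(u,b)$ and $y=g_j(u,b')$. Write
$\iota_jz_1,\ldots,\iota_jz_d,\iota_jf$ over a common denominator $q$, with $q$ and
the numerators in $E[t]_N$. By hypothesis $N$ can be chosen independently of $f$.
Then $Q=q^m\cdot(\rho\circ g_j)$ lies in $\Oo_{U_\Omega,u}\otimes_KK[t]_{mN}$, and $q$
is a unit at $(u,b)$ and at $(u,b')$. Lemma \ref{orders} gives
$$\ord_x\rho\le\ord_{(u,b)}Q\le\ord_{(u,b')}Q+mN\deg B
\le e\,(\ord_y\rho+1)+mN\deg B,$$
with $e$ depending only on $j$. So $C=1+e+N\deg B$ will do.

\smallskip
Now fix $x\sim y$ as in Lemma \ref{chain}, and the corresponding $C$. Suppose $P$ has
coefficients in $K(x)$. If $\rho\neq0$ then $\rho(y)\neq0$, because $y$ is generic
over $K(x)$; so $\ord_x\rho<Cm$ by the claim.

On the other hand, $P$ has $\binom{m+d+1}{d+1}$ coefficients, while the requirement
$\ord_x\rho\ge Cm$ imposes at most $\binom{Cm+d}{d}$ linear conditions over $K(x)$.
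Fix $m$ so large that the first number exceeds the second. Then for each $f\in S$
some nonzero $P$ meets the requirement, and so has $\rho=0$. The monomials of degree
$\le m$ in $z_1,\ldots,z_d,f$ are thus linearly dependent over $K(x)$ in
$K(x)\otimes_KF$. Hence they are linearly dependent over $K$.
\end{proof}

We return to $F=L(V)$. Embed $X$ in some $\Aa^s$, and let $\bar X$ be its closure in
$\Pp^s$. The endomorphism $\sigma$ defines a dominant map
$\Phi:\bar X\dashrightarrow\bar X$. Say that $\Phi$ is {\em bounded} if the graphs of
its iterates have bounded degree in the Segre embedding of $\Pp^s\times\Pp^s$. In
that case the numbers $[F:\sigma^nF]=(\deg\phi)^n$ are bounded, so $\Phi$ is
birational.

\begin{cor}\label{bounded}
Let $\iota$ be as in Lemma \ref{generic}. If $F_\iota=K$, then $\Phi$ is bounded.
\end{cor}

\begin{proof}
Number the coordinates $z_1,\ldots,z_s$ of $X$ so that the first $d$ form a
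transcendence basis of $F/K$. Apply Proposition \ref{key} with
$\iota_j=\iota\sigma^j$ $(j\ge0)$ and $S=\{\sigma^nz_i: n\ge0,\ i\le s\}$. We obtain
nonzero polynomials $P_{n,i}$ of degree $\le m$ with
$P_{n,i}(z_1,\ldots,z_d,\sigma^nz_i)=0$. The equations
$$P_{n,i}(z_1,\ldots,z_d,z_i')=0\qquad(i=1,\ldots,s)$$
define a closed subset of $X\times\Aa^s$ that contains the graph of $\Phi^n$ and has
finite generic fiber over $X$. So the graph is one of its irreducible components.
B\'ezout's theorem bounds its degree independently of $n$.
\end{proof}

Together with Lemmas \ref{generic} and \ref{descent}, this already proves Theorem
\ref{main} when $\deg\phi>1$.

\section{Bounded dynamics}

\begin{para}\label{facts}{\bf Algebraic groups.}
We use three standard facts. The base field is algebraically closed, and algebraic
groups are smooth and of finite type.
\begin{enumerate}
\item[(a)] A bounded birational self-map of a projective variety is birationally
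conjugate to an automorphism of a projective variety $X'$, lying in an algebraic
subgroup of $\Aut(X')$. This is a form of Weil's regularization theorem \cite{We}.
See \cite[Theorem 2.5]{Can} over $\Cc$, and \cite[Theorem 1.2, Corollary 1.3]{Ya} in
any characteristic. (Automorphisms of bounded degree lie in finitely many components
of $\Aut(X')$.)
\item[(b)] If an algebraic group acts on a variety without a dense orbit, there is a
nonconstant invariant rational function (Rosenlicht \cite{Ro}).
\item[(c)] An algebraic group has an affine normal subgroup with proper quotient
(Chevalley). A nontrivial connected commutative affine group maps onto $\Gg_m$ or
onto $\Gg_a$. An affine group acquires no new characters when the field is extended.
See \cite{Br}.
\end{enumerate}
\end{para}

\begin{prop}\label{group}
Assume that $(V,\phi)$ is primitive, $\phi$ has infinite order, $V(L)$ is Zariski
dense, and $\Phi$ is bounded. Then there are a field $E\supseteq K$ and an
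$L$-embedding $\iota:F\to LE$ with $F_\iota\ne K$.
\end{prop}

\begin{proof}
Let $k=K\alg$ and $M=L\alg$. By \ref{facts}(a), over $k$ the map $\Phi$ is conjugate
to an automorphism $\gamma$ of a projective variety $X'$, and the Zariski closure $H$
of $\{\gamma^n:n\ge0\}$ is a commutative algebraic group. The map
$X'\dashrightarrow B_k$ given by $L\subseteq F$ is invariant under $\gamma$, hence
under $H$. So $H$ acts on its domain of definition, and $H_{Lk}$ acts on the generic
fiber $V'$ of the resulting morphism. The variety $V'$ is birational to $V_{Lk}$. Let
$O$ be a common dense open subset of the two.

\claim{1} $H_M$ has an open orbit on $V'_M$.

Otherwise, by \ref{facts}(b), $\sigma$ fixes a nonconstant function in $M(V)$. It
then fixes the coefficients of the minimal polynomial of this function over $F$. One
of them, say $f$, is transcendental over $L$. By primitivity $F/L(f)$ is finite, so
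$\sigma$ has finite order, a contradiction.

\smallskip
Choose $a\in V(L)$ lying in $O$ and in the open orbit. Let $D\subseteq H_M$ be its
scheme-theoretic stabilizer, so that the orbit is $H_M/D$. The orbit is irreducible,
so each component of $H_M$ maps onto it. The group $D$ acts faithfully on the variety
$X'_M$ and fixes $a$. The kernels of its actions on the spaces
$\Oo_{X'_M,a}/\fm_a^n$ decrease and have trivial intersection, so one of them is
trivial. Hence $D$ is affine.

\claim{2} There are an algebraic group $G$ over $k$ of positive dimension and a
surjective homomorphism $\chi:H_M\to G_M$, trivial on $D$, with $\chi(\gamma)\in G(k)$.

We use \ref{facts}(c). If $H$ is not affine, it has a proper quotient of positive
dimension, whose identity component we call $G$. The image of $D$ in this quotient is
affine and proper, hence finite. Compose the quotient map with multiplication by a
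positive integer that kills both this image and the group of components. The result
is defined over $k$, and is the required $\chi$.

If $H$ is affine, then $H_M/D$ is connected, commutative, affine and nontrivial. So
it maps onto $\Gg_m$ or $\Gg_a$, giving $\chi$. In the first case $\chi$ is a
character, hence defined over $k$. In the second case $\chi(\gamma)\ne0$, as the
powers of $\gamma$ are dense, and we rescale $\chi$ so that $\chi(\gamma)=1$.

\smallskip
Call a function $f\in M(V)$ {\em good} if $f(\gamma^na)\in k$ for all $n$ such that
$\gamma^na$ lies in some dense open subset of $O_M$, depending on $f$. Good functions
form a ring. Since $\chi$ factors through the orbit of $a$, the pullback of a
nonconstant function in $k(G)$ is a nonconstant good function $f'$.

Whenever $\gamma^na$ lies in $O$, it is the value of $\phi^n$ at $a$, and so belongs
to $V(L)$. As $\Aut(M/L)$ preserves $k$, the conjugates of $f'$ over $F$ are good
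too. Hence so are the coefficients of its minimal polynomial over $F$. One of these,
say $f$, is not in $L$.

On each component $H_i$ of $H$, view $h\mapsto f(ha)$ as a rational function on
$H_i\times B_k$. It is independent of the second variable when $h$ ranges over a
dense set of powers of $\gamma$. So it is independent of the second variable, that
is, it lies in $k(H_i)$.

Let $E=k(H^0)$, and let $\iota:F\to LE$ be the embedding given by the dominant map
$H^0_{Lk}\dashrightarrow V$, $h\mapsto ha$. Then $\iota\sigma^nf$ is the function
$h\mapsto f(\gamma^nha)$, which lies in $E$ for every $n$. Thus
$f\in F_\iota\setminus K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(2) Suppose every $Y_n$ is Zariski dense, and take $\iota$ from Lemma \ref{generic}.
Since $(V,\phi)$ does not descend, Lemma \ref{descent} gives $F_\iota=K$. By
Corollary \ref{bounded}, $\Phi$ is bounded. Proposition \ref{group} now provides
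another embedding $\iota'$ with $F_{\iota'}\neq K$, contradicting Lemma
\ref{descent}.

(1) A dense orbit contained in $Y$ is contained in every $Y_n$. By (2), $\phi$ has
finite order, so the orbit is finite. Then $V$ is a single $L$-rational point, and
descends to $K$, a contradiction.
\end{proof}

\begin{rem}\label{finite}
Suppose $(V,\phi)$ is primitive, $\phi$ has finite order, $\dim V>0$, and every $Y_n$
is dense. Then descent, which can fail over $L$ by Example \ref{ex}, does hold from
$M=L\alg$ to $k=K\alg$, for classical reasons.

Indeed $\sigma$ fixes a nonconstant function, so $V$ is a curve. By Lemma
\ref{generic}, the smooth projective model $C$ of $V_M$ is dominated by a variety
defined over $k$, hence by a curve defined over $k$. In genus $0$, $\phi$ is
conjugate to $x\mapsto x+1$ or to multiplication by a root of unity. In genus $1$,
$C$ is isogenous to a constant elliptic curve by Chow's rigidity theorem, so its
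$j$-invariant lies in $k$. The map $\phi$ is then a translation by a torsion point,
or a group automorphism for a suitable origin, and both are defined over $k$. In
higher genus $C$ is defined over $k$ by the theorem of de Franchis and Severi, and so
are its finitely many automorphisms.
\end{rem}

\end{document}
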